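\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem*{conA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{step}{Step}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nor}{\vartriangleleft}
\newcommand{\sbs}{\subseteq}

\title{Irreducible products of faithful characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

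\maketitle

\section{Introduction}

All groups here are finite. The product of two faithful nonlinear characters
can be irreducible, as happens for the two characters of degree $2$ of
$\mathrm{SL}_2(5)$. I.~M.~Isaacs \cite{isa00} predicted that solvable groups
provide no such examples.

\begin{conA}
Let $G$ be solvable and let $\alpha,\beta\in\Irr(G)$ be faithful. If
$\alpha\beta$ is irreducible, then $G$ is cyclic.
\end{conA}

Isaacs proved this for groups of Fitting height at most $3$ (Theorem A of
\cite{isa00}). Adan-Bante, Loukaki and Moret\'o \cite{alm} proposed a stronger
conjecture, about products that are multiples of an irreducible character, and
established it for nilpotent groups. The case where $\alpha$ and $\beta$ are
Galois conjugate is studied in \cite{nt}. H.~Fukushima \cite{fuk} has also
written on Isaacs' problem. We have not been able to consult that paper, so we
cannot exclude an overlap with it.

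We do not settle Conjecture A or the conjecture of \cite{alm}. Our main result
raises Isaacs' bound by two, and also proves Conjecture A for a class of groups
of unbounded Fitting height.

\begin{thmB}
Conjecture A holds if $G$ has Fitting height at most $5$. It also holds if $G$
has $p$-length at most $2$ for every prime $p$.
\end{thmB}

The $p$-length of a solvable group is at most the derived length of a Sylow
$p$-subgroup (\cite{hh} for odd $p$, and \cite{bry} for $p=2$). Hence Theorem B
covers all solvable groups whose Sylow subgroups are metabelian.

Both parts of Theorem B come from a statement about a single prime, in which
$G$ need not be solvable. We use the standard notation for the terms of the
upper $p$-series.

\begin{thmC}
Let $\alpha,\beta\in\Irr(G)$ be faithful, with $\alpha\beta$ irreducible. If
$G/\OO_{p',p,p',p}(G)$ is $p$-nilpotent, then $\OO_p(G)\sbs\Z(G)$.
\end{thmC}

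The difficulty lies in the noncentral minimal normal subgroups. As Isaacs
observed, such a subgroup yields an irreducible linear group that is the product
of the centralizers of two nonzero vectors. The next result restricts these
factorizations.

\begin{thmD}
Let $V$ be a finite irreducible $H$-module of characteristic $p$, and assume
that $H/\OO_{p',p}(H)$ is $p$-nilpotent. If $H=\C_H(u)\C_H(v)$ for some nonzero
$u,v\in V$, then $H$ acts trivially on $V$.
\end{thmD}

Dolfi, Guralnick, Praeger and Spiga reach the same conclusion for arbitrary $H$
when the orbits of $u$ and $v$ have coprime lengths (Theorem 1.2 of
\cite{dgps}). Their argument for $p$-solvable groups uses a $p'$-subgroup that
is transitive on one of the two orbits. Without coprimeness such a subgroup need
not exist. We work instead with pairs of orbits of $\OO_{p'}(H)$, on which there
is always a transitive $p'$-subgroup.

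Our last result shows that nothing is lost in passing from characters to linear
groups.

\begin{thmE}
Conjecture A is equivalent to the following statement: a solvable group that
acts irreducibly and nontrivially on a finite module is never the product of the
centralizers of two nonzero vectors.
\end{thmE}

The implication from this statement to Conjecture A goes back to \cite{isa00},
and we reprove it in Section 3 for completeness. Our contribution to Theorem E
is the converse.

\section{Proof of Theorem D}

Groups act on the right, and $H_\cX$ denotes the setwise stabilizer of $\cX$ in
$H$. In a $p$-solvable group, Hall $p'$-subgroups exist and are conjugate, and
every $p'$-subgroup lies in one of them. We use these facts without further
comment. We also use the following form of Green's theorem (Theorem 8.11 of
\cite{nav}). If $N\nor M$, the quotient $M/N$ is a $p$-group and
$\theta\in\IBr(N)$ is $M$-invariant, then exactly one irreducible Brauer
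character of $M$ lies over $\theta$, and it extends $\theta$.

We start with two lemmas on Hall subgroups.

\begin{lem}\label{trans}
Let the $p$-solvable group $H$ act on sets $X$ and $Y$, transitively on
$X\times Y$, and let $N$ be a normal $p'$-subgroup of $H$. If $\cX\sbs X$ and
$\cY\sbs Y$ are $N$-orbits, then every Hall $p'$-subgroup $K$ of
$H_\cX\cap H_\cY$ is transitive on $\cX\times\cY$.
\end{lem}

\begin{proof}
Write $D=H_\cX\cap H_\cY$. Since $H$ permutes the $N$-orbits, an element that
carries one point of $\cX\times\cY$ to another lies in $D$. Thus $D$ is
transitive on $\cX\times\cY$, and a point stabilizer in $D$ has index
$|\cX||\cY|$. This index is prime to $p$, while $|D:K|$ is a power of $p$. So
$D$ is the product of the point stabilizer and $K$.
\end{proof}

\begin{lem}\label{hall}
Let $N\sbs M$ be normal subgroups of $L$, where $N$ and $L/M$ are $p'$-groups
and $M/N$ is a $p$-group. Let $R$ be a Hall $p'$-subgroup of $L$, and let $A$
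and $B$ be subgroups of $L$ containing $N$. If $R\cap A$ and $R\cap B$ are Hall
$p'$-subgroups of $A$ and $B$, then $R\cap A\cap B$ is a Hall $p'$-subgroup of
$A\cap B$.
\end{lem}

\begin{proof}
We may factor out $N$. Then $M$ is a normal Sylow $p$-subgroup of $L$, and each
$g\in L$ can be written uniquely as $g=mr$ with $m\in M$ and $r\in R$. By
hypothesis $A=(M\cap A)(R\cap A)$, so $g\in A$ if and only if both $m$ and $r$
lie in $A$. The same holds for $B$. Hence
$A\cap B=(M\cap A\cap B)(R\cap A\cap B)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The hypothesis says that $H=\OO_{p',p,p',p}(H)$, and this passes to quotients.
We may therefore assume that $H$ acts faithfully and that $H>1$, and we seek a
contradiction.

The module $V$ is absolutely irreducible over the finite field $\End_H(V)$. We
extend scalars to an algebraic closure $k$ of this field, which does not change
the centralizers of $u$ and $v$. So from now on $V$ is a simple $kH$-module.

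Let $X$ and $Y$ be the $H$-orbits of $u$ and $v$. Each of them spans $V$, and
$H$ is transitive on $X\times Y$ because $H=\C_H(u)\C_H(v)$. Put
$N=\OO_{p'}(H)$. As $\OO_p(H)=1$, we have $N>1$, and thus $\C_V(N)=0$.
Throughout the proof, $\cX$ denotes an $N$-orbit in $X$ and $\cY$ an $N$-orbit
in $Y$. We write $\langle\cX\rangle$ and $\langle\cY\rangle$ for their spans in
$V$.

\begin{step}
If $K$ is a Hall $p'$-subgroup of $H_\cX\cap H_\cY$, then
$\Hom_K(\langle\cX\rangle,\langle\cY\rangle)=0$.
\end{step}

By Lemma \ref{trans}, the space of $K$-homomorphisms between the permutation
modules $k\cX$ and $k\cY$ has dimension $1$. These modules are semisimple, and
both contain the trivial module, so they have no other common constituent. The
spans $\langle\cX\rangle$ and $\langle\cY\rangle$ are homomorphic images of
$k\cX$ and $k\cY$. Neither span has a trivial constituent, because $N\sbs K$ and
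$\C_V(N)=0$. Step 1 follows.

\medskip

Fix an irreducible constituent $\theta$ of $V_N$. Let $e\in kN$ be the
corresponding central primitive idempotent, and let $T$ be the stabilizer of
$\theta$ in $H$. By Clifford's theorem, $U=Ve$ is a simple $kT$-module. We set
\[
U_\cX=\langle\cX\rangle e=\langle\cX\rangle\cap U,
\]
and define $U_\cY$ in the same way. Then $U_{\cX t}=U_\cX\,t$ for $t\in T$, and
in particular $U_\cX$ is a $kT_\cX$-module. The subspaces $U_\cX$ together span
$U$, and so do the subspaces $U_\cY$.

\begin{step}
If $K_0$ is a Hall $p'$-subgroup of $T_\cX\cap T_\cY$, then
$\Hom_{K_0}(U_\cX,U_\cY)=0$.
\end{step}

Choose a Hall $p'$-subgroup $K$ of $H_\cX\cap H_\cY$ containing $K_0$. Then
$K\cap T$ is a $p'$-subgroup of $T_\cX\cap T_\cY$, so it equals $K_0$. Thus
$K_0$ is the stabilizer of $\theta$ in $K$.

The translates of $U_\cX$ by representatives of the cosets of $K_0$ in $K$ lie
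in distinct homogeneous components of $V_N$. Their sum is therefore a
$K$-submodule of $\langle\cX\rangle$ isomorphic to $\Ind_{K_0}^K U_\cX$.
Likewise $\Ind_{K_0}^K U_\cY$ is isomorphic to a $K$-submodule of
$\langle\cY\rangle$. A nonzero $K_0$-homomorphism $U_\cX\to U_\cY$ would induce
a nonzero $K$-homomorphism between these submodules. Since they are direct
summands, this is excluded by Step 1.

\medskip

Now put
\[
M=T\cap\OO_{p',p}(H)\qquad\text{and}\qquad L=T\cap\OO_{p',p,p'}(H).
\]
Then $N\sbs M\sbs L$ are normal subgroups of $T$. The quotients $M/N$ and $T/L$
are $p$-groups, and $L/M$ is a $p'$-group. Fix a Hall $p'$-subgroup $R$ of $L$.
We have $N\sbs R$ and $L=RM$.

\begin{step}
Every $N$-submodule of $U$ is $M$-invariant, and every $R$-submodule of $U$ is
$L$-invariant.
\end{step}

The module $U_M$ is semisimple, and all its simple summands lie over $\theta$.
By Green's theorem they are isomorphic to each other and have dimension
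$\theta(1)$. So the image of $kM$ in $\End_k(U)$ has dimension $\theta(1)^2$.
The image of $kN$ has this dimension too, and hence the two images coincide.
This gives the first assertion. The second follows because $N\sbs R$ and $L=RM$.

\medskip

We say that an $N$-orbit $\cX$ is \emph{good} if $R_\cX=R\cap L_\cX$ is a Hall
$p'$-subgroup of $L_\cX$, and we use the same term for the orbits $\cY$. Any
$R$-translate of a good orbit is good.

\begin{step}
For every $\cX$ there is a good orbit $\cX'\sbs X$ with $U_{\cX'}=U_\cX$. The
same holds for the orbits in $Y$.
\end{step}

Since $L=RM$, a Hall $p'$-subgroup of $L_\cX$ lies in $R^m$ for some $m\in M$.
Then $\cX'=\cX m^{-1}$ is good, and $U_{\cX'}=U_\cX\,m^{-1}=U_\cX$ by Step 3.

\begin{step}
If $\cX$ and $\cY$ are good, then $\Hom_{R_\cX\cap R_\cY}(U_\cX,U_\cY)=0$.
\end{step}

By Lemma \ref{hall}, the group $R_\cX\cap R_\cY$ is a Hall $p'$-subgroup of
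$L_\cX\cap L_\cY$. Because $T/L$ is a $p$-group, it is also a Hall
$p'$-subgroup of $T_\cX\cap T_\cY$. Now Step 2 applies.

\begin{step}
The final contradiction.
\end{step}

By Step 4 we can choose a good $\cX$ with $U_\cX\ne0$. The sum
\[
W_1=\sum_{r\in R}U_\cX\,r
\]
is a nonzero $R$-submodule of $U$, so it is an $L$-submodule by Step 3. Let
$\varphi$ be a simple $L$-constituent of $W_1$.

The module $U_L$ is semisimple and is spanned by the subspaces $U_\cY$. Hence
some $U_\cY$ has nonzero projection on the $\varphi$-homogeneous component of
$U_L$, and by Step 4 we may take $\cY$ to be good. Then
\[
W_2=\sum_{r\in R}U_\cY\,r
\]
is an $L$-submodule that also has $\varphi$ as a constituent. In particular,
$\Hom_R(W_1,W_2)\neq0$.

As $R$-modules, $W_1$ and $W_2$ are homomorphic images of
$\Ind_{R_\cX}^R U_\cX$ and $\Ind_{R_\cY}^R U_\cY$. Since $R$ is a $p'$-group,
they are isomorphic to direct summands of these modules. By Mackey's formula,
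\[
0\ne\Hom_R\bigl(\Ind_{R_\cX}^R U_\cX,\ \Ind_{R_\cY}^R U_\cY\bigr)
\cong\bigoplus_r\Hom_{R_\cX\cap R_{\cY r}}(U_\cX,U_{\cY r}),
\]
where $r$ runs over representatives of the $(R_\cY,R_\cX)$-double cosets in $R$.
Each orbit $\cY r$ is good, so every term on the right vanishes by Step 5. This
contradiction proves the theorem.
\end{proof}

This argument does not survive the addition of a further $p'$-layer on top of
$H$, because Lemma \ref{hall} fails when $L/N$ has no normal Sylow $p$-subgroup.
For example, let $p=3$ and $L=S_4$, let $A$ and $B$ be two distinct point
stabilizers, and let $R$ be a Sylow $2$-subgroup that does not contain
$A\cap B$.

\section{Proof of Theorems B, C and E}

If $\alpha$, $\beta$ and $\alpha\beta$ are irreducible characters, then
\begin{equation}\label{orth}
[\alpha\overline\alpha,\beta\overline\beta]=[\alpha\beta,\alpha\beta]=1.
\end{equation}
The next two lemmas draw consequences from this equality. They amount to Isaacs'
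reduction of the problem, carried out for one prime at a time.

\begin{lem}\label{fact}
Suppose that $\alpha,\beta,\alpha\beta\in\Irr(G)$ and that $M\nor G$. If
$\lambda$ and $\mu$ are irreducible constituents of $\alpha_M$ and $\beta_M$,
then $G=G_\lambda G_\mu$.
\end{lem}

\begin{proof}
Write $A=G_\lambda$ and $B=G_\mu$. By the Clifford correspondence,
$\alpha=\eta^G$ for some irreducible constituent $\eta$ of $\alpha_A$. Then
$\alpha\overline\alpha=(\eta\,\overline\alpha_A)^G$ contains $(1_A)^G$ as a
summand. In the same way, $\beta\overline\beta$ contains $(1_B)^G$. By
\eqref{orth} we get $[(1_A)^G,(1_B)^G]=1$, and this inner product counts the
$(A,B)$-double cosets.
\end{proof}

\begin{lem}\label{central}
Let $G$ be $p$-solvable, and let $\alpha,\beta\in\Irr(G)$ be faithful, with
$\alpha\beta$ irreducible. If every minimal normal $p$-subgroup of $G$ is
central, then $\OO_p(G)\sbs\Z(G)$.
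\end{lem}

\begin{proof}
Suppose otherwise. Put $Z=\OO_p(G)\cap\Z(G)$, and choose a chief factor $M/Z$ of
$G$ with $M\sbs\OO_p(G)$. Note that $M\cap\Z(G)=Z$. Let $C=\C_G(M/Z)$, so that
$M\sbs C$. The normal subgroup $\C_M(C)$ contains $Z$, and hence it is either
$Z$ or $M$.

Assume that $\C_M(C)=M$. Then $M$ is abelian, and $C<G$ because $M$ is not
central. The group $G/C$ acts faithfully and irreducibly on $M/Z$, so
$\OO_p(G/C)=1$ and $S=\OO_{p'}(G/C)$ is nontrivial. By coprime action,
$M=\C_M(S)\times[M,S]$. Thus $[M,S]$ is a nontrivial normal $p$-subgroup of $G$
that meets $Z$ trivially. It contains a noncentral minimal normal subgroup of
$G$, contrary to hypothesis.

Therefore $\C_M(C)=Z$. Write $\alpha_Z=\alpha(1)\zeta$, where $\zeta$ is a
faithful linear character. Given $m\in M-Z$, there is $c\in C$ such that
$z=[m,c]$ is a nonidentity element of $Z$. Then
$\alpha(m)=\alpha(m^c)=\zeta(z)\alpha(m)$. So $\alpha$ vanishes on $M-Z$.

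Let $\rho$ be a representation affording $\alpha$. Conjugation by $\rho(G)$
makes the full matrix algebra into a $G$-module with character
$\alpha\overline\alpha$, and the span of $\rho(M)$ is a submodule. The trace of
$\rho(m)\rho(m')^{-1}$ is zero whenever $m,m'\in M$ lie in different cosets of
$Z$. It follows that the matrices $\rho(m)$, with $m$ in a transversal for $Z$
in $M$, form a basis of this submodule. Its character is thus
\[
\Phi(g)=\sum_{mZ\in\C_{M/Z}(g)}\zeta([m,g]).
\]
The map $mZ\mapsto[m,g]$ is a homomorphism from $\C_{M/Z}(g)$ to $Z$. Since
$\zeta$ is faithful, $\Phi(g)=|\C_{M/Z}(g)|$ if this homomorphism is trivial,
and $\Phi(g)=0$ if it is not.

In particular $\Phi$ does not depend on $\zeta$, and the same argument shows
that $\Phi$ is a summand of $\beta\overline\beta$. Now $\Phi$ has $1_G$ as a
constituent and $\Phi(1)=|M:Z|>1$. Hence
$[\alpha\overline\alpha,\beta\overline\beta]\ge[\Phi,\Phi]\ge2$, contradicting
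\eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The hypothesis implies that $G$ is $p$-solvable. By Lemma \ref{central}, it
suffices to show that each minimal normal $p$-subgroup $M$ of $G$ is central.

The subgroup $\OO_{p',p}(G)$ centralizes $M$, so $V=\Irr(M)$ is an irreducible
module of characteristic $p$ for $H=G/\OO_{p',p}(G)$. Moreover,
$H/\OO_{p',p}(H)\cong G/\OO_{p',p,p',p}(G)$ is $p$-nilpotent. Let $\lambda$ and
$\mu$ be irreducible constituents of $\alpha_M$ and $\beta_M$. They are
nonprincipal because $\alpha$ and $\beta$ are faithful, and
$H=\C_H(\lambda)\C_H(\mu)$ by Lemma \ref{fact}. By Theorem D, the group $H$ acts
trivially on $V$. Hence $M$ is central.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix a prime $p$ and write $\overline G=G/\OO_{p',p,p',p}(G)$. We claim that
$\overline G$ is $p$-nilpotent. If $G$ has $p$-length at most $2$, then
$\overline G$ is a $p'$-group, and the claim is clear.

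Suppose that $G$ has Fitting height at most $5$, and let $\F_i(G)$ denote the
terms of its Fitting series. We have $\F_1(G)\sbs\OO_{p',p}(G)$. Nilpotent
normal subgroups of $G/\OO_{p',p}(G)$ are $p'$-groups, and those of
$G/\OO_{p',p,p'}(G)$ are $p$-groups. Hence
\[
\F_2(G)\sbs\OO_{p',p,p'}(G)\qquad\text{and}\qquad
\F_3(G)\sbs\OO_{p',p,p',p}(G).
\]
So $\overline G$ has Fitting height at most $2$. Since $\OO_p(\overline G)=1$,
its Fitting subgroup is a $p'$-group with nilpotent quotient. This proves the
claim.

Theorem C now applies to every prime, and it gives $\F(G)=\Z(G)$. As $G$ is
solvable, $G=\C_G(\F(G))\sbs\F(G)$. Thus $G$ is abelian, and it is cyclic
because it has a faithful irreducible character.
\end{proof}

It remains to prove Theorem E.

\begin{proof}[Proof of Theorem E]
Assume the statement about modules, and let $G$, $\alpha$ and $\beta$ be as in
Conjecture A. Applying Lemma \ref{fact} as in the proof of Theorem C, we see
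that all minimal normal subgroups of $G$ are central. Then $\F(G)=\Z(G)$ by
Lemma \ref{central}, and $G$ is cyclic.

For the converse, suppose that a solvable group $H$ acts irreducibly and
nontrivially on a finite module $V$ of characteristic $p$, and that
$H=\C_H(u)\C_H(v)$ with $u$ and $v$ nonzero. We construct a counterexample to
Conjecture A.

Let $X$ and $Y$ be the $H$-orbits of $u$ and $v$, and view $V$ as a vector space
over the field $E=\End_H(V)$. We first observe that
\begin{equation}\label{indep}
\text{no vector in $X$ is a scalar multiple of a vector in $Y$.}
\end{equation}
Indeed, $H$ is transitive on $X\times Y$. If $u'=cv'$ held for one pair
$(u',v')\in X\times Y$, then it would hold for all pairs, with the same $c$.
Then $|X|=1$, and $H$ would act trivially on $V$.

Let $W=V\otimes_EV\otimes_EV$, and let $K$ be the linear group induced on $W$ by
$H\times H\times H$. The image of $\mathbb{F}_pH$ in $\End(V)$ is $\End_E(V)$,
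so the image of $\mathbb{F}_pK$ in $\End(W)$ is $\End_E(W)$. Hence $W$ is an
irreducible $\mathbb{F}_pK$-module. Put
\[
x=u\otimes u\otimes u\qquad\text{and}\qquad y=v\otimes v\otimes v.
\]
Then $K=\C_K(x)\C_K(y)$. We claim that
\begin{equation}\label{stab}
\C_K(x+y)=\C_K(x)\cap\C_K(y).
\end{equation}

Let $g\in K$ fix $x+y$. Write $xg=u_1\otimes u_2\otimes u_3$ and
$yg=v_1\otimes v_2\otimes v_3$, with $u_i\in X$ and $v_i\in Y$. By
\eqref{indep}, the pairs $u,v$ and $u_1,v_1$ are both linearly independent.
Applying all linear functionals to the first tensor factor in the equation
$x+y=xg+yg$, we obtain
\[
\langle u\otimes u,\ v\otimes v\rangle=
\langle u_2\otimes u_3,\ v_2\otimes v_3\rangle .
\]
The only pure tensors in the space on the left are the multiples of
$u\otimes u$ and of $v\otimes v$. Using \eqref{indep} again, we deduce that
$u_2\otimes u_3=c\,u\otimes u$ and $v_2\otimes v_3=d\,v\otimes v$ for some
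$c,d\in E$. Therefore
\[
(u-cu_1)\otimes u\otimes u+(v-dv_1)\otimes v\otimes v=0.
\]
This forces $u=cu_1$ and $v=dv_1$, so that $xg=x$ and $yg=y$. The claim
\eqref{stab} follows.

Now let $P=\Irr(W)$, and form the solvable group $G=P\rtimes K$. We identify $W$
with $\Irr(P)$. Each $w\in W$ extends to a linear character $\lambda_w$ of its
stabilizer $P\C_K(w)$ that is trivial on $\C_K(w)$, and
$\chi_w=(\lambda_w)^G$ is irreducible by the Clifford correspondence.

Since $K$ acts faithfully and irreducibly on $P$, the subgroup $P$ is the unique
minimal normal subgroup of $G$. So $\chi_x$ and $\chi_y$ are faithful. The
stabilizers of $x$ and $y$ in $G$ have product $G$, and by \eqref{stab} their
intersection is $P\C_K(x+y)$. Mackey's formula then gives
\[
\chi_x\chi_y=(\lambda_{x+y})^G=\chi_{x+y}\in\Irr(G).
\]
Finally, $G$ is not abelian because $K>1$. Thus Conjecture A fails for $G$.
\end{proof}

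\end{document}
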